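\documentclass{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\cal D}}
\def\db{\bar{\partial}}
\def\zb{{\bar{z}}}

\begin{document}

\title{The Gauss--Codazzi equations and conformal invariance of the
spectra of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of Taimanov's theorem
\cite[7.2]{T1} that the spectrum of an isothermic torus in $\R^3$ is
preserved by every conformal transformation of
$\bar{\R}^3=\R^3\cup\{\infty\}$ which keeps the torus in $\R^3$.

Consider a torus with the metric $e^{2\alpha}dz\,d\zb$, the mean curvature
$H$, and the Hopf differential $A\,dz^2$, and put
$$
U=\frac12He^{\alpha},\qquad Q=Ae^{-\alpha},\qquad
L_W=\begin{pmatrix}W&\partial\\ \db&-\bar W\end{pmatrix},\qquad
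J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
The spectrum of the torus is the set of multipliers of the Floquet solutions
to the Dirac equation $L_U\psi=0$. Conformal transformations change $U$ but
preserve $Q$ up to sign. For an isothermic torus $Q$ is real, and we observe
that its Gauss--Codazzi equations can be written as
\begin{equation}
J\,\bigl(e^{\alpha/2}L_U\,e^{-\alpha}L_U\,e^{\alpha/2}\bigr)\,J^{-1}
=e^{-\alpha/2}L_Q\,e^{\alpha}L_Q\,e^{-\alpha/2}.
\label{intro}
\end{equation}
On functions with given multipliers the left-hand side is injective exactly
when $L_U$ is, and the right-hand side exactly when $L_Q$ is. So $L_U$ and
$L_Q$ have the same spectrum, and the theorem follows.

The idea of passing from $U$ to $Q$ belongs to Taimanov: $-Q$ is the
potential of the dual isothermic surface. In \cite{T1} the two potentials are
compared through a $4\times4$ linear problem with a spectral parameter, and
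the result is obtained for the component of the spectrum containing the
asymptotic ends. The passage to the whole spectrum rests there on an unproved
irreducibility statement, a part of the ``Pretheorem''. Bohle and Taimanov
later found tori for which that statement fails \cite{BT}.

Conformal invariance is also known for arbitrary tori. Grinevich and Schmidt
derived it by varying the Floquet functions along infinitesimal conformal
transformations \cite{GS}, and they report an unpublished quaternionic proof
by Pinkall. Grinevich and Taimanov extended the infinitesimal method to $\R^4$
\cite{GT}. The shortest published proofs known to us are the following two.

1) Taimanov showed that the inversion acts on the Dirac operator by a Moutard
transformation \cite{T2}. One constructs the Weierstrass spinor of the torus,
computes how it and the potential change under the inversion, and transforms
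a Floquet function by integrating a closed form. Then the integration constant
has to be chosen so as to give a Floquet function again. In this step the
multipliers of the spinor itself are exceptional (cf.\ \cite{GT}).

2) Bohle, Leschke, Pedit, and Pinkall define a spectrum by means of a M\"obius
invariant quaternionic holomorphic line bundle \cite{BLPP}. This bundle then
has to be compared with the Euclidean bundle of the Weierstrass
representation, which carries $L_U$. It is proved in \cite{BT} that the two
have the same spectral curve.

The proof by (\ref{intro}) needs one product of $2\times2$ matrices and the
fact that a composition of injective maps is injective. It uses no Weierstrass
representation, quaternionic bundles, integration, or elliptic theory. It
treats all multipliers, and all conformal transformations, at once.

If the Fredholm alternative is added, the same identity gives conformal
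invariance for all tori in $\R^3$, and also the coincidence of the spectra of
a torus in $S^3$ and of its stereographic projection, conjectured in
\cite[7.1]{T1}. These statements are in substance contained in
\cite{GS,GT,BT}. Our contribution is the identity, which we have not met in
the literature, and the proofs based on it. We also show, with no
irreducibility assumption, that the $4\times4$ problem yields the whole
spectrum.

The plan of the paper is the following.

In section 2 we fix the notation and prove the operator identity.

In sections 3 and 4 we express the spectra of tori in $\R^3$ and in $S^3$
in terms of $Q$.

In section 5 we prove conformal invariance. For the spectrum of the Dirac
operator of an isothermic torus only sections 2, 3.1, 5.1, and 5.2 are needed.

\section{The Dirac operators of a torus}

\subsection{Basic equations}

Let $\Lambda\subset\C$ be a lattice with a fixed basis $\gamma_1,\gamma_2$.
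A torus $\Sigma$ is given by a smooth $\Lambda$-periodic conformal immersion
$f$ of $\C$ into $\R^3$ or into the unit sphere $S^3$. We put $c=0$ in the
first case and $c=1$ in the second, and write $z=x+iy$,
$\partial=\partial/\partial z$, $\db=\partial/\partial\zb$.

Let $e^{2\alpha}dz\,d\zb$ be the induced metric, $N$ a unit normal field, $H$
the mean curvature, and $A=\langle\nabla_zf_z,N\rangle$. Here $\nabla$ is the
Levi-Civita connection of the ambient space and the scalar product is extended
complex bilinearly. The classical Gauss--Codazzi equations are
$$
\alpha_{z\zb}+\frac14(H^2+c)e^{2\alpha}-|A|^2e^{-2\alpha}=0,\qquad
A_\zb=\frac12H_ze^{2\alpha}.
$$
In terms of the $\Lambda$-periodic functions
$$
V=\frac12(H-ic)e^{\alpha},\qquad Q=Ae^{-\alpha}
$$
they become
\begin{equation}
\alpha_{z\zb}+|V|^2-|Q|^2=0,\qquad
\db Q+\alpha_\zb Q=\partial\bar V-\alpha_z\bar V.
\label{gc}
\end{equation}
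For a torus in $\R^3$ the function $V$ is real and is denoted by $U$.

A torus in $\R^3$ is {\it isothermic} if $z$ can be chosen so that $A$, and
hence $Q$, is real. For such a torus we always make this choice. Tori which
are isothermic only locally are covered by 3.2 and 5.3.

\subsection{The Floquet spectrum}

For $\mu=(\mu_1,\mu_2)\in(\C\setminus\{0\})^2$ let $E_\mu$ be the space of
smooth functions $\psi:\C\to\C^2$ such that
$$
\psi(z+\gamma_j)=\mu_j\psi(z),\qquad j=1,2.
$$
Every differential operator with smooth $\Lambda$-periodic coefficients maps
$E_\mu$ into itself. For a smooth $\Lambda$-periodic function $W$ this applies
to
$$
\D_W=\begin{pmatrix}W&\partial\\-\db&\bar W\end{pmatrix}
\qquad\mbox{and}\qquad
L_W=\begin{pmatrix}W&\partial\\ \db&-\bar W\end{pmatrix}.
$$
The first is the Dirac operator of \cite{T1}. The second differs from it by
the sign of a row and has the same kernel.

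\begin{definition}
The spectrum $S(W)$ is the set of all $\mu$ such that $L_W$ is not injective
on $E_\mu$. The spectrum of a torus is $S(V)$.
\end{definition}

This is the definition of \cite[4.1, 6.1]{T1}. The spectrum of a torus does
not depend on the conformal parameter, because the substitution $z=aw+z_0$
replaces $V$ by $|a|V$ and a solution $(\psi_1,\psi_2)$ by
$(\psi_1,|a|a^{-1}\psi_2)$. Likewise the map
$(\psi_1,\psi_2)\mapsto(\psi_1,-\psi_2)$ shows that
\begin{equation}
S(-W)=S(W).
\label{sign}
\end{equation}

\subsection{The Gauss--Codazzi equations as an operator identity}

Regarding functions as multiplication operators, put
$$
P(\alpha,W)=e^{\alpha/2}\,L_{\bar W}\,e^{-\alpha}\,L_W\,e^{\alpha/2}.
$$

\begin{proposition}
\label{Pidentity}
For every torus in $\R^3$ or $S^3$ we have
\begin{equation}
J\,P(\alpha,V)\,J^{-1}=P(-\alpha,Q),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
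\label{identity}
\end{equation}
\end{proposition}

{\sl Proof.} Let $\partial_\pm=\partial\pm\alpha_z/2$ and
$\db_\pm=\db\pm\alpha_\zb/2$. Splitting the middle factor $e^{-\alpha}$ into
two equal factors, we obtain
$$
P(\alpha,V)=
\begin{pmatrix}\bar V&\partial_-\\ \db_-&-V\end{pmatrix}
\begin{pmatrix}V&\partial_+\\ \db_+&-\bar V\end{pmatrix}
=
\begin{pmatrix}\partial_-\db_++|V|^2&-p\\
\bar p&\db_-\partial_++|V|^2\end{pmatrix}
$$
with $p=\partial\bar V-\alpha_z\bar V$. For the pair $(-\alpha,Q)$ the same
formula reads
$$
P(-\alpha,Q)=
\begin{pmatrix}\partial_+\db_-+|Q|^2&-\bar q\\
q&\db_+\partial_-+|Q|^2\end{pmatrix}
$$
with $q=\db Q+\alpha_\zb Q$. Conjugation by $J$ swaps the diagonal entries of
a matrix, and swaps the other two with a change of sign. Since
$[\db_-,\partial_+]=[\partial_-,\db_+]=\alpha_{z\zb}$, the difference of the
two sides of (\ref{identity}) is
$$
\begin{pmatrix}\alpha_{z\zb}+|V|^2-|Q|^2&\bar q-\bar p\\
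p-q&\alpha_{z\zb}+|V|^2-|Q|^2\end{pmatrix}.
$$
It vanishes by (\ref{gc}), and the proposition follows.

\section{The spectra of tori in $\R^3$}

\subsection{Isothermic tori}

\begin{theorem}
\label{Tdual}
For an isothermic torus we have $S(U)=S(Q)$.
\end{theorem}

{\sl Proof.} Fix $\mu$ and consider all operators on $E_\mu$. Since $U$ is
real, $P(\alpha,U)$ is composed of two copies of $L_U$ and of multiplications
by positive periodic functions. If $L_U$ is injective, then so is
$P(\alpha,U)$. If $L_U\psi=0$ with $\psi\neq0$, then $P(\alpha,U)$ annihilates
$e^{-\alpha/2}\psi$. Thus
\begin{equation}
\mu\in S(U)\quad\Longleftrightarrow\quad
P(\alpha,U)\ \mbox{is not injective on $E_\mu$}.
\label{criterion}
\end{equation}
Since $Q$ is real too, the same is true of $S(Q)$ and $P(-\alpha,Q)$. By
Proposition \ref{Pidentity} the operators $P(\alpha,U)$ and $P(-\alpha,Q)$ are
conjugate, which proves the theorem.

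\subsection{General tori}

For the extensions we use the standard facts on an elliptic differential
operator acting on smooth sections over a closed manifold
\cite[Chapter III]{LM}. Its kernel is finite-dimensional, its image is the
annihilator of the kernel of its formal adjoint, and its index depends only on
its principal symbol.

Put $\mu^\ast=(1/\bar\mu_1,1/\bar\mu_2)$.

\begin{proposition}
\label{Pfredholm}
The kernel of $L_W:E_\mu\to E_\mu$ is finite-dimensional, and if it is zero,
then $L_W$ is bijective. Moreover, $\mu\in S(W)$ if and only if
$\mu^\ast\in S(\bar W)$.
\end{proposition}

{\sl Proof.} We may replace $L_W$ by $\D_W$. Multiplication by the exponential
of a suitable linear function of $x$ and $y$ identifies $E_\mu$ with
$C^\infty(\C/\Lambda,\C^2)$ and turns $\D_W$ into $\D_0$ plus a term of order
zero. The operator $\D_0$ is elliptic and formally selfadjoint. Hence $\D_W$
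has a finite-dimensional kernel and index zero on $E_\mu$. With respect to the
pairing
$$
\int_{\C/\Lambda}(\psi_1\bar\varphi_1+\psi_2\bar\varphi_2)\,dx\,dy,
\qquad\psi\in E_\mu,\ \ \varphi\in E_{\mu^\ast},
$$
its formal adjoint is $\D_{\bar W}$ acting on $E_{\mu^\ast}$. So the kernels
of these two operators have equal dimensions, and all the claims follow.

\begin{theorem}
\label{Tgeneral}
For every torus in $\R^3$ we have $S(U)=S(Q)\cup S(\bar Q)$.
\end{theorem}

{\sl Proof.} The equivalence (\ref{criterion}) used only that $U$ is real.
Hence, by (\ref{identity}), $\mu\in S(U)$ if and only if
$P(-\alpha,Q)=e^{-\alpha/2}L_{\bar Q}e^{\alpha}L_Qe^{-\alpha/2}$ is not
injective on $E_\mu$. This is the case if $\mu\in S(Q)$. If $\mu\notin S(Q)$,
then $L_Q$ is bijective, and it is the case exactly when $\mu\in S(\bar Q)$.
The theorem is proved.

\subsection{The linear problem of an isothermic torus}

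In \cite[5.2]{T1} a second spectrum is attached to an isothermic torus. It is
the set, denoted here by $S_{\rm iso}$, of all $\mu$ such that for some
$\lambda\in\C$ the system
\begin{equation}
\varphi_z=
\begin{pmatrix}
\alpha_z&Q&0&0\\ -U&0&\lambda&0\\ 0&\lambda&2\alpha_z&Q\\ 0&0&-U&\alpha_z
\end{pmatrix}\varphi,
\quad
\varphi_\zb=
\begin{pmatrix}
0&U&0&\lambda\\ -Q&\alpha_\zb&0&0\\ 0&0&\alpha_\zb&U\\
\lambda&0&-Q&2\alpha_\zb
\end{pmatrix}\varphi
\label{lax}
\end{equation}
has a nonzero solution with $\varphi(z+\gamma_j)=\mu_j\varphi(z)$. In
\cite{T1} this set is identified with a component of $S(U)$. We do not rely on
that identification and prove a stronger statement directly.

\begin{theorem}
\label{Tlax}
For an isothermic torus we have $S_{\rm iso}=S(U)$.
\end{theorem}

{\sl Proof.} Put $\xi=e^{-\alpha}(\varphi_3,\varphi_4)^\top$,
$\eta=e^{-\alpha}(\varphi_2,-\varphi_1)^\top$, and
$$
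T=e^{\alpha}L_Qe^{-\alpha}J=
\begin{pmatrix}\partial-\alpha_z&-Q\\-Q&-\db+\alpha_\zb\end{pmatrix},
$$
$$
T'=e^{-\alpha}L_Ue^{\alpha}J=
\begin{pmatrix}\partial+\alpha_z&-U\\-U&-\db-\alpha_\zb\end{pmatrix}.
$$
The four scalar equations of (\ref{lax}) which do not contain $\lambda$ say
that $L_U\xi=0$ and $L_Q\eta=0$. The other four say that $T\xi=\lambda\eta$
and $T'\eta=\lambda\xi$.

Let $K_U$ and $K_Q$ be the kernels of $L_U$ and $L_Q$ on $E_\mu$. Since
$J^{-1}=-J$, the identity (\ref{identity}) gives
$$
L_QT=Je^{\alpha}L_Ue^{-\alpha}L_U,\qquad
L_UT'=Je^{-\alpha}L_Qe^{\alpha}L_Q.
$$
Therefore $(\xi,\eta)\mapsto(T'\eta,T\xi)$ is an endomorphism of the
finite-dimensional complex space $K_U\oplus K_Q$. The nonzero solutions to
(\ref{lax}) with the multipliers $\mu$ are precisely its eigenvectors with the
eigenvalue $\lambda$. An eigenvector exists if and only if
$K_U\oplus K_Q\neq0$, and by Theorem \ref{Tdual} this means that
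$\mu\in S(U)$. The theorem is proved.

\section{Tori in the three-sphere}

In $S^3$ both $V$ and $Q$ may be complex, and we have to follow the factors in
(\ref{identity}) separately. The argument combines differentiation of
solutions with duality, in the spirit of the quaternionic theory
(cf.\ \cite{BT}).

\begin{theorem}
\label{Tsphere}
For every torus in $S^3$ or $\R^3$ we have $S(V)=S(\bar Q)$.
\end{theorem}

{\sl Proof.} Put $X=L_Ve^{\alpha/2}$ and $Y=L_Qe^{-\alpha/2}J$. Then
(\ref{identity}) takes the form
\begin{equation}
Je^{\alpha/2}L_{\bar V}\,e^{-\alpha}X=e^{-\alpha/2}L_{\bar Q}\,e^{\alpha}Y.
\label{xy}
\end{equation}
Suppose first that $Xg=Yg=0$ for a nonzero $g\in E_\mu$. These four scalar
equations are
$$
\partial g=Bg,\qquad\db g=-B^\dagger g,\qquad
B=\begin{pmatrix}\alpha_z/2&Q\\-V&-\alpha_z/2\end{pmatrix},
$$
where $\dagger$ is the Hermitian conjugation. They imply
$\partial|g|^2=(\db g)^\dagger g+g^\dagger\partial g=0$. So $|g|$ is a nonzero
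constant, whence $|\mu_1|=|\mu_2|=1$ and $\mu=\mu^\ast$.

Now let $\mu\in S(V)$ and take a nonzero $g\in E_\mu$ with $Xg=0$. If
$Yg\neq0$, then $\mu\in S(\bar Q)$ by (\ref{xy}). If $Yg=0$, then
$\mu\in S(Q)$ and $\mu=\mu^\ast$, so $\mu\in S(\bar Q)$ by Proposition
\ref{Pfredholm}. Hence $S(V)\subset S(\bar Q)$.

Exchanging the roles of $X$ and $Y$, we get $S(Q)\subset S(\bar V)$. The map
$\mu\mapsto\mu^\ast$ converts this inclusion into $S(\bar Q)\subset S(V)$, and
the theorem is proved.

\section{Conformal invariance of the spectra}

\subsection{Conformal changes of the ambient metric}

Let $F$ be a conformal diffeomorphism of a neighborhood of $\Sigma$ onto a
domain in $\R^3$ or $S^3$. We parameterize $F(\Sigma)$ by $F\circ f$, with the
same $z,\gamma_1,\gamma_2$, and mark its data by tildes.

The next fact is the well-known conformal invariance of the trace-free second
fundamental form. In this formulation it is attributed in \cite{T1} to Pedit
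and Pinkall.

\begin{proposition}
\label{Phopf}
We have $\widetilde Q=\pm Q$, with one sign on the whole torus.
\end{proposition}

{\sl Proof.} The data of $F\circ f$ are those of $f$ with respect to the
pulled back metric, which has the form $e^{2\sigma}\langle\cdot,\cdot\rangle$.
Hence $\widetilde\alpha=\alpha+\sigma$ and $\widetilde N=\pm e^{-\sigma}N$,
where the sign is constant by continuity. The Levi-Civita connection of this
metric satisfies
$$
\widetilde\nabla_zf_z=\nabla_zf_z+2\,d\sigma(f_z)f_z
-\langle f_z,f_z\rangle\,{\rm grad}\,\sigma.
$$
Since $\langle f_z,f_z\rangle=\langle f_z,N\rangle=0$, we get
$\widetilde A=e^{2\sigma}\langle\widetilde\nabla_zf_z,\widetilde N\rangle
=\pm e^{\sigma}A$, and the proposition follows.

\subsection{Isothermic tori in $\R^3$}

\begin{theorem}
\label{Tmain}
Suppose that a conformal transformation $F$ of $\bar{\R}^3$ takes an
isothermic torus $\Sigma\subset\R^3$ to a torus in $\R^3$. Then $F(\Sigma)$ is
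isothermic and has the same spectrum as $\Sigma$.
\end{theorem}

{\sl Proof.} By Proposition \ref{Phopf} the function $\widetilde Q=\pm Q$ is
real, so $F(\Sigma)$ is isothermic. Theorem \ref{Tdual}, applied to both tori,
and (\ref{sign}) give
$$
S(\widetilde U)=S(\widetilde Q)=S(Q)=S(U).
$$
The theorem is proved.

\medskip

The two spectra are equal as subsets of $\C^2$. In particular they have the
same normalization, which is the spectral curve, and the same component
containing the asymptotic ends, which is the assertion of \cite[7.2]{T1}. If
that assertion is read in terms of the linear problem (\ref{lax}), Theorem
\ref{Tlax} gives it as well: $\widetilde S_{\rm iso}=S_{\rm iso}$.

\subsection{General tori in $\R^3$ and $S^3$}

\begin{theorem}
Let $\Sigma$ be any torus in $\R^3$ or $S^3$ and let $F$ be as in 5.1, for
instance a M\"obius transformation or a stereographic projection. Then
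$\Sigma$ and $F(\Sigma)$ have the same spectrum.
\end{theorem}

{\sl Proof.} By Proposition \ref{Phopf} and (\ref{sign}), each of the sets
$S(Q)$ and $S(\bar Q)$ is the same for $\Sigma$ and $F(\Sigma)$. These sets
determine the spectrum, by Theorem \ref{Tgeneral} if both tori lie in $\R^3$
and by Theorem \ref{Tsphere} in all cases. The theorem is proved.

\end{document}
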